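# Extremal cells in orientals and intervals of higher Stasheff–Tamari orders

Claude

*Autonomous unpublished manuscript*

## Introduction

The *oriental* $\mathcal O_n$ of Street [Str] is the strict $\omega$-category freely generated by the faces of the $n$-simplex. Each face is a cell from a composite of its odd facets to a composite of its even facets. The $1$-cells of $\mathcal O_n$ are paths, and its $2$-cells are triangulated polygons. More generally, the triangulations of the cyclic polytope $C(n+1,d)$ are $d$-cells of $\mathcal O_n$, and the $(d+1)$-cells between them define the *higher Stasheff–Tamari order* $S(n+1,d)$ ([KV], [ER], [Ram]).

Two parallel cells can usually be joined in many ways, and one may ask whether one of these ways is the smallest. Ara and Maltsiniotis [AM] call an object $z$ of an $m$-category *quasi-initial* if it is initial when $m=1$, and if every $\operatorname{Hom}(z,z')$ has a quasi-initial object when $m>1$. *Quasi-final* objects are defined dually. In the introduction of [AM], they state the following conjecture, which they prove for $i=1$.

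**Conjecture A.** *Let $0<i<n$, and let $x,y$ be parallel $i$-cells of $\mathcal O_n$. Then $\operatorname{Hom}(x,y)$ is empty, or has both a quasi-initial and a quasi-final object.*

An older conjecture concerns the same cells. A polytopal subdivision of $C(m,d)$ has a least and a greatest refinement in $S(m,d)$. The interval between them is called *facial*, and its proper part has the homotopy type of a sphere.

**Conjecture B** (see [ERR], [RR]). *The proper part of every non-facial interval of $S(m,d)$ is contractible.*

Edelman, Rambau and Reiner [ERR] proved this for $d\le 3$, where $S(m,d)$ is a lattice. The poset $S(9,4)$ is not a lattice, and as far as we know the conjecture was open for every $d\geq4$. McConville [McC] proved the analogous statement for the second higher Bruhat orders.

In this text we disprove Conjecture A, we find the exact dimensions in which least and greatest cells exist, and we deduce Conjecture B for $d=4$.

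Section 2 is in the spirit of Loubaton's work on complicial sets [Lou]. He expresses the Gray cone of a suspension, $1\star[A,1]$, as the colimit of
$$[1\star A,1]\leftarrow[A,1]\rightarrow[1]\vee[A,1],$$
and uses formulas of this kind to move questions about simplices down by one dimension, at the cost of a duality. We make a similar reduction, by a direct computation with chains, for the hom-categories of $\mathcal O_n=1\star\mathcal O_{n-1}$. Passing to the link of an extremal vertex is also a standard device for cyclic polytopes ([ER], [Ram]).

### Summary of results

**Sections 1 and 2.** We recall the description of orientals by chain complexes, and describe the cells of a cone in terms of those of its base.

**Section 3.** We say that an object $z$ of $\operatorname{Hom}(x,y)$ is *least* if it has an arrow to every object, and *greatest* if it receives an arrow from every object. A quasi-initial object is least, and a quasi-final object is greatest.

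**Theorem 1.** *Let $i\geq1$, and consider the non-empty $\omega$-categories $\operatorname{Hom}(x,y)$, where $x,y$ are parallel $i$-cells of an oriental.*

1. *They all have a least object if and only if $i\le3$.*
2. *They all have a greatest object if and only if $i\le4$.*

*In particular, Conjecture A is false for every $i\geq4$. It fails for two explicit $4$-cells of $\mathcal O_9$.*

**Section 4.** The existence of least objects for $i=3$ replaces the missing lattice property.

**Theorem 2.** *Let $x<y$ in $S(m,4)$. If $[x,y]$ is not facial, the open interval $(x,y)$ is contractible. If it is the facial interval of a subdivision whose cells have $m_1,\dots,m_p$ vertices, then $(x,y)$ has the homotopy type of a sphere of dimension $\sum_j(m_j-5)-2$. In particular, the Möbius function of $S(m,4)$ takes values in $\{-1,0,1\}$.*

We do not decide whether the least and greatest objects found for $2\le i\le 4$ are quasi-initial and quasi-final. We do not settle Conjecture B for $d\ge5$.

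## 1. Preliminaries

### 1.1 Diagrams

Let $V$ be a finite non-empty set of integers. A *$k$-simplex* is a subset $[v_0<\dots<v_k]$ of $V$. A *$k$-chain* is an integral combination of $k$-simplices, and $\partial=\sum_l(-1)^ld_l$ is the usual boundary. A chain is *positive* if its coefficients are non-negative. We write $c\subset c'$ if $c'-c$ is positive.

**Definition 1.1** (Steiner [Ste]). A *$k$-cell* on $V$ is an array $(z_j^-,z_j^+)_{0\le j\le k}$ of positive $j$-chains such that $z_0^\pm$ are vertices, $z_k^-=z_k^+$, and
$$\partial z_j^\pm=z_{j-1}^+-z_{j-1}^-\qquad(1\le j\le k).$$
For $V=\{0,\dots,n\}$, these are the $k$-cells of $\mathcal O_n$.

**Definition 1.2.** A *$k$-diagram* is a chain which is the top entry of some $k$-cell. For positive $k$-chains $z,z'$, we write $z\le z'$ if $z'-z=\partial\zeta$ for some positive chain $\zeta$. For a $k$-diagram $z$ with $k\geq1$, we set
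$$P(z):=\{z'\text{ positive}\mid\partial z'=\partial z\}.$$
We denote by $(L_k)$, resp. $(G_k)$, the assertion that $P(z)$ has a least, resp. greatest, element for every $V$ and every $k$-diagram $z$ on $V$.

**Remark 1.3.** Every element of $P(z)$ is a $k$-diagram. If $x,y\in P(z)$, every positive chain with boundary $y-x$ is a $(k+1)$-diagram.

If $z$ is the top entry of a cell $x\to y$, then $P(z)$ is the set of objects of $\operatorname{Hom}(x,y)$, and $\le$ expresses the existence of an arrow. Theorem 1 is therefore a statement about $(L_{i+1})$ and $(G_{i+1})$.

Let $u=\min V$ and $v=\max V$. We denote by $u\star c$ the chain obtained by adding $u$ to each simplex of $c$, simplices already containing $u$ being sent to zero. We define $c\star v$ similarly. For a $k$-chain $c$ with $k\ge1$,
$$\partial(u\star c)=c-u\star\partial c,\qquad \partial(c\star v)=\partial c\star v+(-1)^{k+1}c.\tag{1}$$

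**Construction 1.4.** For $A\subset V$, let $s_j(A)$ and $t_j(A)$ be the $j$-source and $j$-target of the generator $A$. They are zero if $|A|\le j$, and $s_0(A)=\min A$, $t_0(A)=\max A$. If $u=\min A$ and $A'=A\setminus\{u\}$, then for $j\geq1$
$$s_j(A)=u\star t_{j-1}(A'),\qquad t_j(A)=u\star s_{j-1}(A')+t_j(A').\tag{2}$$
These are $j$-diagrams with boundary $t_{j-1}(A)-s_{j-1}(A)$. If $|A|=j+1$, both are equal to $A$. If $|A|=j+2$, they are the sums of the odd and of the even facets of $A$.

By (1), every positive chain $c$ on $A$ with $\partial c=\partial t_j(A)$ satisfies
$$c-s_j(A)=\partial(u\star c),\qquad\text{hence}\qquad s_j(A)\le c.\tag{3}$$

### 1.2 Flips

Fix $j$. For subsets $A,B$ with at least $j+2$ elements, write $A\prec B$ if $t_j(A)$ and $s_j(B)$ have a simplex in common. We use the following fact from [Ste, §3]:

> *The basis of an oriental is loop-free: the relation $\prec$ has no cycles.*

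In particular, a non-zero positive chain of positive degree has non-zero boundary. So $\le$ is a partial order.

The next two lemmas are standard. We prove them in the form needed later.

**Lemma 1.5.** *All coefficients of a diagram are $0$ or $1$.*

*Proof.* Let $r=(r_1<\dots<r_k)$ be half-integers. Let $\mu_r$ be the indicator function of the simplices with $v_0<r_1<v_1<\dots<r_k<v_k$, extended linearly. Each simplex is counted by some $\mu_r$, so it suffices to show that $\mu_r(z)\le1$ for every $k$-diagram $z$. This is clear for $k=0$.

For $k>0$, let $\psi$ be the indicator function of the $(k-1)$-simplices with $r_1<v_0<r_2<\dots<r_k<v_{k-1}$. Then $\mu_r=\psi\circ\partial$. By induction,
$$\mu_r(z)=\psi(z^+_{k-1})-\psi(z^-_{k-1})\le\mu_{(r_2,\dots,r_k)}(z_{k-1}^+)\le1.\qquad\square$$

**Lemma 1.6.** *Let $x$ be a $j$-diagram with $j\ge1$. Let $\mathcal A$ be a finite family of subsets of $V$, each with at least $j+2$ elements, such that*
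$$y:=x+\sum_{A\in\mathcal A}\big(t_j(A)-s_j(A)\big)$$
*is positive.*

1. *The analogous sum over a subfamily closed under $\prec$-predecessors belongs to $P(x)$.*
2. *The chains $s_j(A)$ are pairwise disjoint, and each $t_j(A)$ is disjoint from $x$.*
3. *A member $A$ is $\prec$-minimal in $\mathcal A$ if and only if $s_j(A)\subset x$.*

*Proof.* Let $\mathcal A'$ be a subfamily as in (1), and let $f$ be a $j$-simplex. If $f$ lies in the source of a member of $\mathcal A'$, then all members of $\mathcal A$ with $f$ in their target belong to $\mathcal A'$. The coefficient of $f$ in the partial sum is then at least its coefficient in $y$. Otherwise it is at least its coefficient in $x$. This proves (1).

For (2), let $\mathcal A'$ be obtained by deleting the members with $f$ in their source, together with all their iterated successors. By loop-freeness, $\mathcal A'$ contains every member with $f$ in its target. If either assertion of (2) failed at $f$, the partial sum over $\mathcal A'$ would contain $f$ at least twice. This contradicts Lemma 1.5.

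In (3), the direct implication follows from (1) and the converse from (2). $\square$

A *flip* replaces a diagram $z$ by $z+\partial\tau$, where $\tau$ is a simplex whose odd facets all lie in $z$.

**Corollary 1.7.** *Let $z$ be a $k$-diagram with $k\geq1$.*

1. *The order on the finite set $P(z)$ is generated by flips. In particular, $z$ is minimal if and only if it contains $t_k(\tau)$ for no $(k+1)$-simplex $\tau$.*
2. *If $x\le z\le y$, every simplex common to $x$ and $y$ belongs to $z$.*

*Proof.* For (1), apply Lemma 1.6(1) to the simplices of a chain $\zeta$ witnessing an inequality.

For (2), write $z-x=\partial\zeta_1$ and $y-z=\partial\zeta_2$. By Lemma 1.6(2), a simplex $f$ of $x$ is in the target of no simplex of $\zeta_1+\zeta_2$. If $f$ also lies in $y$, it is then in the source of none, so it lies in $z$. $\square$

### 1.3 Cyclic polytopes

Place $V$ on the moment curve in $\mathbb R^d$, and let $C(V,d)$ be its convex hull. All $d$-simplices are then positively oriented. So a positive chain with boundary $\partial t_d(V)$ covers each generic point of $C(V,d)$ once, and its interior facets match in pairs.

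This gives the following well-known dictionary ([KV], [Ram], [Wil]). The poset $P(t_d(V))$ is the set of triangulations of $C(V,d)$, ordered by flips. It is $S(|V|,d)$ for even $d$, and its opposite for odd $d$.

We will use one result on these posets:

> *The poset $S(m,3)$ is a lattice* (Edelman–Reiner [ER]).

## 2. The Gray cone

In this section, $V=\{0\}\sqcup V'$ with $0=\min V$ and $V'\ne\emptyset$. Every chain of positive degree on $V$ is uniquely of the form $a+0\star b$, with $a$ and $b$ chains on $V'$. We call $a$ its *base* and $b$ its *link*.

### 2.1 Cells of a cone

**Lemma 2.1.** *Let $k\geq2$. The base of a $k$-diagram is a $k$-diagram on $V'$, and its link is a $(k-1)$-diagram on $V'$. Moreover, if the $0$-source of a cell is not the vertex $0$, this vertex occurs in no entry of the cell.*

*Proof.* Write the entries of the cell as $z_j^\pm=a_j^\pm+0\star b_{j-1}^\pm$ for $j\geq1$. Let $a_0^\pm$ be $z_0^\pm$ with the vertex $0$ deleted. The equations of Definition 1.1 give
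$$\partial b_j^\pm=b_{j-1}^--b_{j-1}^+,\qquad \partial a_j^\pm=a_{j-1}^+-a_{j-1}^--b_{j-1}^\pm.$$
They also show that the sum of the coefficients of $b_0^\pm$ is the coefficient of the vertex $0$ in $z_0^--z_0^+$. This number is therefore $0$ or $1$.

If it is $0$, all the $b_j^\pm$ vanish, because positive cycles do. The cell then lives on $V'$, or is an iterated unit of the vertex $0$.

If it is $1$, the array $(b_j^+,b_j^-)_{j\le k-1}$ is a cell with top entry the link. The array $(a_j^-+b_j^+,\,a_j^+)_{j\le k-1}$, completed by the base in degree $k$, is also a cell. $\square$

The next proposition is a chain-level analogue of the formula for the cone of a suspension. A cell between two cells of the cone consists of a cell $w$ between the links, in the reverse direction, and a cell between the bases whose source is whiskered by $w$.

**Proposition 2.2.** *Let $x=a+0\star b$ and $y=a'+0\star b'$ be positive $k$-chains with $k\geq1$. Then $x\le y$ if and only if there is a positive $k$-chain $w$ on $V'$ such that*
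$$\partial w=b-b'\qquad\text{and}\qquad a+w\le a'.$$

*Proof.* By (1), we have $\partial(\zeta+0\star w)=(\partial\zeta+w)-0\star\partial w$. $\square$

### 2.2 Moving between dimensions

**Proposition 2.3.** *For $k\geq2$, $(L_{k-1})$ implies $(G_k)$.*

*Proof.* We use induction on $|V|$. Let $z$ be a $k$-diagram with link $b$. By Lemma 2.1 and $(L_{k-1})$, the poset $P(b)$ has a least element $b_0$.

Let $a'+0\star b'$ be an element of $P(z)$. Then $b'\in P(b)$, so $b'=b_0+\partial w$ with $w$ positive. By Proposition 2.2,
$$a'+0\star b'\le(a'+w)+0\star b_0.$$
Thus every element of $P(z)$ lies below one with link $b_0$.

The bases of the elements with link $b_0$ form a set $P(a_0)$, where $a_0$ is a $k$-diagram on $V'$ by Lemma 2.1. By induction, this set has a greatest element $a_1$. Then $a_1+0\star b_0$ is greatest in $P(z)$. $\square$

**Proposition 2.4.** *For even $k$, the assertions $(L_k)$ and $(G_k)$ are equivalent.*

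*Proof.* Reversing the order of $V$ multiplies the boundary of $j$-chains by $(-1)^j$. This preserves the diagrams and the sets $P(z)$. It reverses the order on $k$-diagrams when $k$ is even. $\square$

**Proposition 2.5.** *For $k\geq1$, $(G_{k+1})$ implies $(L_k)$, and $(L_{k+1})$ implies $(G_k)$.*

*Proof.* Take $V'=\{1,\dots,n\}$. We use a contraction of the kind constructed for orientals in [AM]. Set
$$h[v_0]:=\sum_{j=v_0}^{n-1}[j,j+1],\qquad h[v_0,\dots,v_p]:=\sum_{j=v_0}^{v_1-2}[j,j+1,v_1,\dots,v_p]\quad(p\geq1).$$
Let $\sigma=[v_0,\dots,v_p]$ with $p\geq 1$. In $\partial h\sigma$, the terms omitting $j$ or $j+1$ telescope, and we get
$$\partial h\sigma=-\sigma+\sum_{j=v_0}^{v_1-1}[j,j+1,v_2,\dots,v_p]-\sum_{l\ge2}(-1)^lh(d_l\sigma)=-\sigma-h\partial\sigma.$$

Put $e(c):=h(c)+0\star c$. Then $\partial e(c)=-e(\partial c)$ in positive degrees, and $\partial e[v]=[n]-[0]$. Hence $e$ sends a $k$-cell $(z_j^-,z_j^+)$ to a $(k+1)$-cell, with entries $([0],[n])$ in degree $0$ and $(e(z_j^+),e(z_j^-))$ in degree $j+1$.

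For a $k$-diagram $z$ on $V'$, the link defines a map $P(e(z))\to P(z)$. It is order-reversing by Proposition 2.2, and surjective because $e$ is a section. It therefore sends a greatest element to a least element, and a least element to a greatest element. $\square$

## 3. Extremal cells

This section proves Theorem 1. By Section 2, the essential cases are $(L_3)$ and $(L_5)$.

### 3.1 Dimension three

**Proposition 3.1.** *The assertion $(L_3)$ holds.*

*Proof.* Let $z\neq0$ be the top entry of a $3$-cell, with entries $x$ and $y$ in degree $2$.

*Reduction to a polygon.* By Lemma 2.1 and its mirror image, we may assume that the $0$-source and $0$-target of the cell are $u=\min V$ and $v=\max V$. Every path from $u$ to $v$ lies between $s_1(V)$ and $t_1(V)$. So, after adding one and the same positive chain to $x$ and $y$, we may assume that they are triangulations of the polygon $C(V,2)$. This does not change $P(z)$.

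*A common lower bound.* For $z'\in P(z)$, define
$$T(z'):=u\star x+z'+y\star v,\qquad T_x:=u\star x+x\star v,\qquad T_y:=u\star y+y\star v.$$
By (1), these are triangulations of $C(V,3)$.

Write $T(z')=T_1+T_2$, with $T_1=u\star x$. Then $\partial T_1=x-s_2(V)$ and $\partial T_2=t_2(V)-x$, and (1) gives
$$T(z')-T_x=\partial(u\star T_1+T_2\star v).$$
Hence $T_x\le T(z')$. Taking $T_1=u\star x+z'$ instead gives $T_y\le T(z')$.

Let $J$ be the join of $T_x$ and $T_y$, which exists by the theorem of Edelman and Reiner. We have $J\le T(z')$ for all $z'\in P(z)$.

*The triangles of $x$ and $y$ persist.* A flip along $[v_0,\dots,v_4]$ removes the triangle $[v_0,v_2,v_4]$, and no other face of dimension at most $2$. It creates the edge $[v_1,v_3]$, which pierces that triangle. Since edges are never removed, a removed triangle never comes back.

The triangles of $x$ are faces of both $T_x$ and $T(z')$. They are therefore faces of every triangulation between these two. The same holds for $y$. So every triangulation between $J$ and $T(z')$ has all the triangles of $x$ and $y$ as faces.

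*Descent.* We descend from $T(z')$ to $J$ by undoing flips. We claim that each triangulation $T$ on the way contains some $z''\in P(z)$ with $z''\le z'$.

Suppose this holds for $T$. The next step removes three tetrahedra around an edge, together with the three triangles that separate them. These triangles are not in $x$ or $y$, so they do not occur in $\partial z''=y-x$. Consequently the three tetrahedra all lie in $z''$, or none does. In the first case we undo the flip in $z''$, and in the second case we keep $z''$. This proves the claim.

Thus $J$ contains some $z_0\in P(z)$ with $z_0\le z'$. A triangulated $3$-ball carries no non-zero $3$-cycle, so $J$ contains only one element of $P(z)$. Hence $z_0$ does not depend on $z'$, and it is the least element of $P(z)$. $\square$

### 3.2 Dimension five

Let $V=\{0,\dots,9\}$. We write simplices as strings of digits. By (2), $s_4(V)$ is the sum of the $21$ simplices $[0,i,i+1,j,j+1]$ with $1\le i$ and $i+2\le j\le8$.

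**Construction 3.2.** Consider the following table.

| row | $\tau$ | $s_4(\tau)$ | $t_4(\tau)$ |
|---|---|---|---|
| 1 | 012345 | 02345, 01245, 01234 | 12345, 01345, 01235 |
| 2 | 012356 | 02356, 01256, 01235 | 12356, 01356, 01236 |
| 3 | 013456 | 03456, 01356, 01345 | 13456, 01456, 01346 |
| 4 | 045678 | 05678, 04578, 04567 | 45678, 04678, 04568 |
| 5 | 034678 | 04678, 03478, 03467 | 34678, 03678, 03468 |
| 6 | 012367 | 02367, 01267, 01236 | 12367, 01367, 01237 |
| 7 | 012378 | 02378, 01278, 01237 | 12378, 01378, 01238 |
| 8 | 012389 | 02389, 01289, 01238 | 12389, 01389, 01239 |
| 9 | 013678 | 03678, 01378, 01367 | 13678, 01678, 01368 |
| 10 | 123678 | 13678, 12378, 12367 | 23678, 12678, 12368 |
| 11 | 013468 | 03468, 01368, 01346 | 13468, 01468, 01348 |
| 12 | 013489 | 03489, 01389, 01348 | 13489, 01489, 01349 |
| 13 | 014568 | 04568, 01468, 01456 | 14568, 01568, 01458 |
| 14 | 014589 | 04589, 01489, 01458 | 14589, 01589, 01459 |
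| 15 | 015689 | 05689, 01589, 01568 | 15689, 01689, 01569 |
| 16 | 134568 | 14568, 13468, 13456 | 34568, 13568, 13458 |
| 17 | 134589 | 14589, 13489, 13458 | 34589, 13589, 13459 |
| 18 | 135689 | 15689, 13589, 13568 | 35689, 13689, 13569 |
| 19 | 016789 | 06789, 01689, 01678 | 16789, 01789, 01679 |
| 20 | 123689 | 13689, 12389, 12368 | 23689, 12689, 12369 |
| 21 | 126789 | 16789, 12689, 12678 | 26789, 12789, 12679 |
| 22 | 236789 | 26789, 23689, 23678 | 36789, 23789, 23679 |

No simplex occurs twice in the column $s_4(\tau)$. Each simplex of this column lies in $s_4(V)$, or occurs in the column $t_4(\tau)$ of an earlier row. The table therefore describes a sequence of flips starting from $s_4(V)$.

Let $x$ be the $4$-diagram reached after row 5, and $y$ the one reached after row 22. They are the top entries of two parallel $4$-cells of $\mathcal O_9$. Let $z$ be the sum of the $17$ simplices $\tau$ of rows 6 to 22. Since $\partial z=y-x$, the chain $z$ is a $5$-diagram.

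**Proposition 3.3.** *The poset $P(z)$ has two distinct minimal elements. In particular, $(L_5)$ fails.*

*Proof.* The even facets of $0123678$ are the simplices of rows 6, 7, 9 and 10. So $z_1:=z-\partial[0123678]$ belongs to $P(z)$. Its simplices are
$$\begin{gathered}023678,\ 012678,\ 012368,\ 013468,\ 014568,\ 134568,\\ 012389,\ 013489,\ 014589,\ 015689,\ 134589,\ 135689,\ 016789,\ 123689,\ 126789,\ 236789.\end{gathered}$$

Suppose that $z_1$ contains all the even facets of a $6$-simplex $\tau$. One of them omits the last vertex of $\tau$. This facet avoids the vertex $9$, so it is one of the six simplices of the first line. They all end with $8$, so $\tau$ is obtained from one of them by adding $9$.

In the order of the first line, the six candidates for $\tau$ have the even facets
$$026789,\quad 012689,\quad 013689,\quad 134689,\quad 145689,\quad 345689.$$
None of these lies in $z_1$. By Corollary 1.7, $z_1$ is minimal.

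The reflection $v\mapsto9-v$ preserves $z$, and sends even facets of $6$-simplices to even facets. It sends $z_1$ to $z_2:=z-\partial[1236789]$, which is therefore also minimal in $P(z)$. Finally, $z_2$ contains $012367$ and $z_1$ does not. $\square$

**Remark 3.4.** The chain $z$ is obtained from $t_5(01236789)$ by replacing the simplex $013689$ with the chain $t_5(01345689)-013456-345689$. The boundary of $z$ prevents this replacement from being undone. The triple $013456$, $345689$, $013689$ is, up to relabelling, Rambau's example of a partial triangulation of $C(8,5)$ that cannot be completed [Ram].

*Proof of Theorem 1.* The assertion $(L_1)$ holds, since by (3) the edge $[u,v]$ lies below every path from $u$ to $v$. Propositions 2.3, 2.4 and 3.1 then give
$$(L_1)\Rightarrow(G_2)\Rightarrow(L_2)\Rightarrow(G_3),\qquad (L_3)\Rightarrow(G_4)\Rightarrow(L_4)\Rightarrow(G_5).$$

By Proposition 3.3, $(L_5)$ fails. By Proposition 2.5, $(G_6)$ fails, and by Proposition 2.4, so does $(L_6)$. By Proposition 2.5 again, both $(L_k)$ and $(G_k)$ fail for every $k\ge6$. We conclude with Remark 1.3. $\square$

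## 4. Intervals in dimension four

This section proves Theorem 2. We use two results of Quillen [Qui] on finite posets.

- Two pointwise comparable monotone maps are homotopic.
- (*Fibre lemma.*) A monotone map $f:P\to Q$ is a homotopy equivalence if all the posets $f^{-1}(Q_{\ge q})$ are contractible. The same holds if all the posets $f^{-1}(Q_{\le q})$ are contractible.

### 4.1 Subdivisions

**Definition 4.1.** A *subdivision* of a $4$-diagram $y$ is a set $\mathcal S$ of subsets of $V$, each with at least five elements, such that $y=\sum_{A\in\mathcal S}t_4(A)$. Its *bottom* is
$$\bot\mathcal S:=\sum_{A\in\mathcal S}s_4(A)\in P(y).$$
By Lemma 1.5, the *blocks* $t_4(A)$ form a partition of $y$. We write $\mathcal S'\le\mathcal S$ if the partition of $\mathcal S'$ refines that of $\mathcal S$. The least subdivision, whose blocks are single simplices, is called *trivial*.

Each of the chains $t_4(A)$ and $s_3(A)$ involves all the vertices of $A$, and so determines $A$. By (3), the map $\bot$ is order-reversing. Moreover, $\bot\mathcal S=y$ only when $\mathcal S$ is trivial.

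Suppose that $y$ is a triangulation of $C(V,4)$. The polytopes $C(A,4)$, for $A\in\mathcal S$, are simplicial and are unions of simplices of $y$. They therefore form a polytopal subdivision, and $[\bot\mathcal S,y]$ is its facial interval.

**Definition 4.2.** For $4$-diagrams $x<y$, let $\Gamma(x,y)$ be the poset of non-trivial subdivisions $\mathcal S$ of $y$ such that $x\le\bot\mathcal S$.

**Proposition 4.3.** *The poset $\Gamma(x,y)$ is contractible.*

### 4.2 Proof of contractibility

We prove Proposition 4.3 by induction on $|V|$. There is nothing to prove for $|V|\le5$. Write $V=\{0\}\sqcup V'$ as in Section 2, and
$$x=a+0\star b,\qquad y=a'+0\star b',\qquad\Gamma=\Gamma(x,y).$$
Any non-trivial refinement of an element of $\Gamma$ again belongs to $\Gamma$.

A subdivision of $y$ can be written as a pair $(F,G)$. Here $G$ is the set of its members avoiding $0$, and its other members are the sets $\{0\}\cup A$ for $A\in F$. Put
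$$w_F:=\sum_{A\in F}t_4(A),\qquad\beta_F:=\sum_{A\in F}t_3(A).$$
By (2), the pair $(F,G)$ is a subdivision of $y$ exactly when
$$b'=\sum_{A\in F}s_3(A)\qquad\text{and}\qquad a'-w_F=\sum_{A\in G}t_4(A).$$
In this case,
$$\bot(F,G)=\bot G+0\star\beta_F,\qquad\partial w_F=\beta_F-b'.\tag{4}$$
We regard $F$ as a partition of $b'$. Refining $(F,G)$ refines $F$.

There are two cases, treated in the next two lemmas.

**Lemma 4.4.** *If $a'-a$ is not positive, then $\Gamma$ is contractible.*

*Proof.* Let $F$ be the trivial partition of $b'$, or a partition that occurs in some element of $\Gamma$. Let $\mathcal S_F$ be the subdivision $(F,G)$ with $G$ trivial. Then
$$x\le\bot\mathcal S_F=(a'-w_F)+0\star\beta_F.$$
By Lemma 2.1, $a'-w_F$ is a $4$-diagram on $V'$, and $b,\beta_F$ are $3$-diagrams with the same boundary.

By Proposition 2.2, there are positive chains with boundary $b-\beta_F$. By Remark 1.3 and $(L_4)$, there is a least one, say $m_F$. Proposition 2.2 and (4) now give
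$$x\le\bot(F,G)\iff a+m_F\le\bot G.$$
We have $a+m_F\neq a'-w_F$, because $a'-a$ is not positive. So the elements $(F,G)$ of $\Gamma$ with this given $F$ and with $G$ non-trivial form the poset
$$\Gamma_F:=\Gamma(a+m_F,\ a'-w_F).$$
It is contractible by the induction hypothesis.

Enumerate these partitions as $F_0,F_1,\dots$, finer ones first, so that $F_0$ is trivial. Let $\Gamma^j$ be the set of elements of $\Gamma$ whose first component is among $F_0,\dots,F_j$. The poset $\Gamma^0=\Gamma_{F_0}$ is contractible. For $j\geq1$ and $F=F_j$, we show that both inclusions
$$\Gamma^{j-1}\subset\Gamma^{j-1}\cup\Gamma_F\subset\Gamma^{j-1}\cup\Gamma_F\cup\{\mathcal S_F\}=\Gamma^j$$
are homotopy equivalences.

For the first inclusion, let $\mathcal S=(F,G)$ be in $\Gamma_F$. Let $R$ be the set of elements of $\Gamma^{j-1}$ below $\mathcal S$. It consists of the non-trivial refinements of $\mathcal S$ whose first component differs from $F$.

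For $\mathcal S'\in R$, let $r(\mathcal S')$ be the subdivision that agrees with $G$ on $a'-w_F$, and with $\mathcal S'$ on the rest of $y$. Let $\mathcal S_0$ be the subdivision that agrees with $G$ on $a'-w_F$, and is trivial on the rest of $y$. Both belong to $R$, the map $r$ is monotone, and
$$\mathcal S'\le r(\mathcal S')\ge\mathcal S_0.$$
So $R$ is contractible, and the fibre lemma applies.

For the second inclusion, the elements of $\Gamma^j$ strictly above $\mathcal S_F$ form the contractible poset $\Gamma_F$. The fibre lemma applies again. $\square$

**Lemma 4.5.** *If $w:=a'-a$ is positive, then $\Gamma$ is contractible.*

*Proof.* Since $\partial x=\partial y$, we have $\partial w=b-b'$. So $w$ is a $4$-diagram, and it is non-zero because $x\ne y$.

*Step 1: a subdivision $\mathcal S$ of $y$ satisfies $x\le\bot\mathcal S$ if and only if every simplex of $a$ is a block of $\mathcal S$.*

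Suppose that $x\le\bot\mathcal S$. Then $a\subset\bot\mathcal S$ by Corollary 1.7(2). Apply Lemma 1.6(2) to the diagram $\bot\mathcal S$ and the members of $\mathcal S$ with at least six elements. It shows that $\bot\mathcal S$ is disjoint from their blocks. So each simplex of $a$ is a block by itself.

Conversely, suppose that each simplex of $a$ is a block. Then $\bot G=a+w'$, where $w'$ is positive and $\partial w'=\partial(w-w_F)=b-\beta_F$. Proposition 2.2 and (4) give $x\le\bot\mathcal S$.

*Step 2: description of $\Gamma$.*

Let $\mathcal H$ be a subdivision of $w$. Call a member $A\in\mathcal H$ *initial* if $s_3(A)\subset b'$. We have
$$b'+\sum_{A\in\mathcal H}\big(t_3(A)-s_3(A)\big)=b.$$
By Lemma 1.6 with $j=3$, the initial members are exactly the $\prec$-minimal ones, and their chains $s_3(A)$ are disjoint. In particular, the set $\operatorname{In}(\mathcal H)$ of initial members is non-empty.

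Given $(F,G)$ as in Step 1, let $M$ be the set of members of $F$ with at least five elements. Let $\mathcal H$ consist of $M$ and of the members of $G$ that are not simplices of $a$. This identifies $\Gamma$ with the set of pairs
$$(\mathcal H,M),\qquad\mathcal H\text{ a subdivision of }w,\quad M\subset\operatorname{In}(\mathcal H),$$
excluding the pair in which $\mathcal H$ is trivial and $M$ is empty.

To describe the order, let $\mathcal H'\le\mathcal H$ and $A\in\operatorname{In}(\mathcal H)$. Say that $A'\in\mathcal H'$ *lies in* $A$ if $t_4(A')\subset t_4(A)$. Apply Lemma 1.6(3) to the diagram $s_3(A)$ and the members lying in $A$. It shows that $s_3(A')\subset s_3(A)$ if and only if $A'$ is $\prec$-minimal among these members. This has two consequences:

- some initial member of $\mathcal H'$ lies in $A$;
- every initial member $A'$ of $\mathcal H'$ lying in $A$ satisfies $s_3(A')\subset s_3(A)$.

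By the second point and (2), we have $(\mathcal H',M')\le(\mathcal H,M)$ if and only if $\mathcal H'\le\mathcal H$ and each member of $M'$ lies in a member of $M$.

*Step 3: contraction.*

For a subdivision $\mathcal H'$ of $w$, set
$$\Delta(\mathcal H'):=\{(\mathcal H,M)\in\Gamma\mid\mathcal H\ge\mathcal H',\ M\ne\emptyset\}.$$
Let $\rho(\mathcal H,M):=(\mathcal H',M')$, where $M'$ is the set of initial members of $\mathcal H'$ lying in a member of $M$. By Step 2, $\rho$ is a monotone self-map of $\Delta(\mathcal H')$, and
$$(\mathcal H,M)\ge\rho(\mathcal H,M)\le(\mathcal H',\operatorname{In}(\mathcal H')).$$
So $\Delta(\mathcal H')$ is contractible. Taking $\mathcal H'$ trivial, we see that the subposet $\Gamma^+\subset\Gamma$ of pairs with $M\ne\emptyset$ is contractible.

Finally, let $e\in\Gamma$, and consider the elements of $\Gamma^+$ above or equal to $e$. If $e\in\Gamma^+$, they have a least element. If $e=(\mathcal H',\emptyset)$, they form $\Delta(\mathcal H')$. By the fibre lemma, the inclusion $\Gamma^+\subset\Gamma$ is a homotopy equivalence. $\square$

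Lemmas 4.4 and 4.5 complete the proof of Proposition 4.3.

### 4.3 Conclusion

*Proof of Theorem 2.* Suppose that $[x,y]$ is not facial. Then no subdivision of $y$ has bottom $x$, so $\bot$ defines a monotone map
$$\bot:\Gamma(x,y)^{\mathrm{op}}\to(x,y).$$
For $u\in(x,y)$, the preimage of the set of elements greater than or equal to $u$ is $\Gamma(u,y)^{\mathrm{op}}$. It is contractible by Proposition 4.3. By the fibre lemma, $(x,y)$ is homotopy equivalent to $\Gamma(x,y)$, which is contractible by the same proposition.

The facial case is known, and we recall the argument. Lift the triangulations to the moment curve in $\mathbb R^5$, where flips move the lifts upwards. The lifts of $x$ and $y$ agree over the walls of the subdivision, so every triangulation between them refines the subdivision. Hence
$$[x,y]\cong\prod_jS(m_j,4).$$
By [ERR], the proper part of $S(m_j,4)$ has the homotopy type of a sphere of dimension $m_j-7$ whenever $m_j\geq6$. The factors with $m_j=5$ are points. The proper part of a product of two bounded posets, each with at least two elements, is homotopy equivalent to the suspension of the join of their proper parts. This gives a sphere of dimension $\sum_j(m_j-5)-2$. $\square$
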